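\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\coh}{{\rm coh}\mbox{-}}
\newcommand{\cohe}[1]{{\rm coh}^{#1}\mbox{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title[Finite group schemes and weighted projective lines]
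{Finite group schemes and weighted projective lines of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H30, 14A20, 14L15, 16W50, 20D06}
\keywords{weighted projective line, equivariantization, finite group scheme, uniformization, Suzuki group}

\begin{abstract}
We determine, over an arbitrary field, the weighted projective lines whose category of coherent sheaves is a category of equivariant sheaves on a projective curve, both for finite groups and for finite group schemes. We also determine those whose category of coherent sheaves becomes that of a curve after equivariantization. This gives the exact range of the two equivalences known for the tubular types. Over a perfect field we decide when the group scheme can be linearly reductive; in characteristic three the answer depends on the prime divisors of the orders of the Suzuki groups. Over an algebraically closed field we decide when the curve can be integral or smooth.
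\end{abstract}

\maketitle

\section{Introduction}

Weighted projective lines have been compared with ordinary curves by means of finite group actions ever since their introduction in \cite{GL}. Let $\X$ be of tubular type over a field $k$, and let $p$ be the order of its dualizing element $\vec\omega$. The main theorem of Chen, Chen and Zhou \cite[Theorem 7.7]{CCZ}, attributed there to Lenzing and Meltzer, provides a plane cubic $\mathbb E$ and two equivalences
\begin{equation}\label{equ:old}
(\coh\X)^{\Z\vec\omega}\simeq\coh\mathbb E,\qquad \coh\X\simeq(\coh\mathbb E)^{C_p},
\end{equation}
the second one under the assumption that $k$ is a splitting field of the cyclic group $C_p$. Both have been extended to other weights in characteristic zero. Call a weight sequence \emph{bad} if it consists of one weight or of two different weights, and \emph{good} otherwise. Over the complex numbers, Lenzing \cite{Len} obtains an analogue of the second equivalence for every good sequence from the theorem of Bundgaard, Nielsen and Fox \cite{BN,Fox}. Over an algebraically closed field of characteristic zero, Dong, Ruan and Zhang \cite{DRZ} compute the equivariantization of $\coh\X$ for every finite group of degree shifts.

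The aim of this paper is to find the exact range of these equivalences, for all weights and all fields. Let $\ell$ be the characteristic of $k$ and $\p=(p_1,\dots,p_t)$ the weight sequence. We prove that the first equivalence has an analogue, for some finite group acting on the category, if and only if each weight divides the least common multiple of the others. The second has an analogue if and only if $\p$ is good and no weight is divisible by $\ell$. The widest range is reached with finite group schemes: $\coh\X$ is a category of equivariant sheaves on a projective curve if and only if, for every $r\geq0$, the sequence
$$\p^{(r)}=\bigl(p_i/\gcd(p_i,\ell^r)\bigr)_{1\leq i\leq t}$$
is good after its entries $1$ are deleted. So the theorem of Bundgaard, Nielsen and Fox does not extend unchanged to all fields, even with group schemes and non-reduced curves. For instance, it fails for $(2,3,7)$ exactly in characteristics $2$, $3$ and $7$.

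The paper is arranged as follows. In Section 2, we recall weighted projective curves as stacks and attach two adjoint equivalences to a torsor; see Proposition \ref{prop:adjoint}. In Section 3, we show that an abstract equivalence of categories forces the existence of a torsor; see Propositions \ref{prop:recon} and \ref{prop:geom}. In Section 4, we construct torsors from the Picard scheme of an \'etale cover. In Section 5, we construct the required \'etale covers and decide when their degree can be prime to $\ell$; see Proposition \ref{prop:cover}. The Suzuki groups appear here, for $\ell=3$.

The last section contains the main result, Theorem \ref{thm:main}. It consists of the three criteria above and a fourth one, over perfect fields, for linearly reductive group schemes. For the tubular types, it follows that the splitting field hypothesis in (\ref{equ:old}) disappears when $C_p$ is replaced by $\mu_p$, and that it is necessary for finite groups acting on geometrically connected curves; see Corollary \ref{cor:tubular}. Finally, Theorem \ref{thm:curve} tells when the curve can be integral or smooth.

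Several ingredients are taken from earlier work. The divisibility condition on the weights is familiar from abelian covers of Riemann surfaces \cite{Mac}, and its sufficiency over algebraically closed fields of characteristic zero is contained in \cite{DRZ}. Removing the weights by an abelian cover of a suitable first cover is the classical method; compare \cite{BN,Fox,Sah}. McQuillan \cite[IV.a]{McQ} studies tame orbifold curves in positive characteristic. He shows that a hyperbolic triangle with prime weights has a nontrivial cover of degree prime to $\ell$ if $\ell\neq2,3$, and remarks that this seems to fail very often for $\ell=3$. We claim no novelty for the existence of \'etale covers when the weights are prime to $\ell$; Proposition \ref{prop:cover} adds the exact answer for $\ell=3$. Uniformization by finite group schemes is studied by Biswas and Borne \cite{BB1,BB2}, who give Tannakian criteria in terms of essentially finite bundles. Our criteria involve only the weights.

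\section{Weighted projective curves and torsors}

In this section, we fix the notation and explain how a torsor gives two equivalences.

Throughout, $k$ is a field of characteristic $\ell\geq0$. Functors and group actions on categories are $k$-linear. A \emph{curve} is a projective $k$-scheme of dimension one; it may be singular, non-reduced or disconnected. If $\ell=0$, every positive integer counts as prime to $\ell$. For a finite group scheme $G$ acting on $C$, we write $\cohe{G}C$ for the category of equivariant coherent sheaves. If $G$ is a finite group, this is the equivariantization $(\coh C)^G$. We write $D(A)$ for the diagonalizable group with character group $A$.

We use Nagata's theorem \cite[IV, \S3, 3.6]{DG}: a finite group scheme $G$ over an algebraically closed field is linearly reductive if and only if its identity component $G^0$ is diagonalizable and $|G/G^0|$ is prime to $\ell$.

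\subsection{}
A \emph{weighted projective curve} $\Y$ is the root stack over a smooth geometrically connected curve $Y$ along finitely many rational points $y$, with orders $w(y)\geq 2$; see \cite{Cad}. The stabilizer at $y$ is $\mu_{w(y)}$, and $w(y)$ may be divisible by $\ell$. The other points have weight $1$.

For $Y=\PP^1$, with weights $\p=(p_1,\dots,p_t)$ at $\lambda_1,\dots,\lambda_t$ and $t\geq0$, we obtain the weighted projective line $\X$ of \cite{GL}. Indeed, let $S$ be its homogeneous coordinate algebra, graded by the string group $L$ with generators $\vec c,\vec x_i$ and relations $p_i\vec x_i=\vec c$. Then $\X=[(\Spec S\setminus\{0\})/D(L)]$, so that $\coh\X={\rm qmod}^L\mbox{-}S$ and $\Pic\X=L$. Let $\pi_i\colon L\to\Z/p_i\Z$ be given by $\pi_i(\vec x_j)=\delta_{ij}$. We write $p_i=\ell^{v_i}p_i'$ with $p_i'$ prime to $\ell$, and put $\p'=(p_1',\dots,p_t')$. For $\ell=0$ we set $\p'=\p^{(r)}=\p$.

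The following facts are standard.

(W1) The Picard functor of $\Y$ is an extension of $\bigoplus_y\Z/w(y)\Z$ by that of $Y$. It is obtained by adjoining classes $\vec y$ of degree $1/w(y)$ with $w(y)\vec y=y$; see \cite[3.1]{Cad}. The image of a line bundle in $\Z/w(y)\Z$ is its \emph{local character}, and describes the action of $\mu_{w(y)}$ on the fibre. On $\X$, a line bundle is torsion if and only if it has degree zero, and it is then determined by its local characters.

(W2) Let $k$ be algebraically closed. The category $\coh\X$ is hereditary and indecomposable. Its objects of finite length form tubes, one of rank $w(y)$ for each point $y$, and the quotient by them is the category of finite dimensional vector spaces over $k(\PP^1)$. Vector bundles correspond to graded maximal Cohen--Macaulay $S$-modules \cite{GL}. If $t\leq2$, then $S$ is a polynomial algebra, so every vector bundle is a direct sum of line bundles.

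(W3) Let $k$ be separably closed. Connected Galois \'etale covers $\Y\to\X$ with group $H$ correspond to connected $H$-covers $Y\to\PP^1$ that are unramified outside the $\lambda_i$ and have ramification index $e_i\mid p_i'$ at $\lambda_i$. Over $\lambda_i$, the weighted projective curve $\Y$ has $|H|/e_i$ points, each of weight $p_i/e_i$. The inertia groups are cyclic and generate $H$. If $|H|$ is prime to $\ell$, such a cover exists if and only if $H$ is generated by elements $g_i$ of orders $e_i$ with $g_1\cdots g_t=1$; see \cite[XIII, 2.12]{SGA1}.

\subsection{}
We will construct equivalences from torsors of the following kind.

\begin{defn}
A \emph{uniformization} of $\Y$ by a finite $k$-group scheme $G$ is a $G$-torsor $\pi\colon C\to\Y$ whose total space is a scheme.
\end{defn}

A $G$-torsor is a uniformization if and only if the induced homomorphisms $\mu_{w(y)}\to G$ are injective over $\bar k$. Indeed, injectivity says that the total space is an algebraic space. It is then finite over $Y$, and hence a curve.

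For a finite subgroup $A\subseteq L$, the relative spectrum $C_A$ of $\bigoplus_{\vec x\in A}\OO(\vec x)$ is a $D(A)$-torsor over $\X$. It is a uniformization if and only if $\pi_i(A)=\Z/p_i\Z$ for all $i$.

\begin{prop}\label{prop:adjoint}
Let $\pi\colon C\to\X$ be a uniformization by $G$, and let $M$ be the monad $\pi_*\OO_C\otimes-$ on $\coh\X$. Then there are equivalences
\begin{equation}\label{equ:two}
\coh\X\simeq\cohe{G}C,\qquad \coh C\simeq M\mbox{-}{\rm Mod}_{\coh\X}.
\end{equation}
If $C=C_A$, the last category is $(\coh\X)^A$ for the degree-shift action of $A$.
\end{prop}

\begin{proof}
The first equivalence is faithfully flat descent. The functor $\pi_*$ is exact and faithful, and the adjoint pair $(\pi^*,\pi_*)$ defines $M$. The second equivalence therefore follows from Beck's theorem in the form \cite[Theorem 2.1]{CCZ}. For $C=C_A$, the monad $M$ is the sum of the degree shifts by elements of $A$, and \cite[Proposition 3.1]{CCZ} applies.
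\end{proof}

The next lemma uses the Weil restriction argument of \cite[Section 4]{BB1}.

\begin{lem}\label{lem:descent}
Let $K/k$ be a separable algebraic extension, and assume that $\X_K$ has a uniformization by $G$. Then $\X$ has a uniformization with a geometrically connected curve. If $G$ is \'etale or linearly reductive, the new group scheme can be chosen with the same property.
\end{lem}

\begin{proof}
All data are of finite presentation, so we may assume that $K/k$ is finite. The morphism $\X_K\to BG$ gives a morphism from $\X$ to ${\rm Res}_{K/k}BG=BG_1$, where $G_1={\rm Res}_{K/k}G$. Over $\bar k$ it is the product of the conjugates of the given morphism. Hence it is injective on stabilizers and defines a uniformization $C$ by $G_1$.

Choose $x\in\X(k)$ and twist by the $G_1$-torsor $C_x$ over $k$. This replaces $G_1$ by an inner form, and $C$ by a curve with a rational point. The connected component of that point is geometrically connected, and it is a torsor over $\X$ under its stabilizer. Both properties in the statement pass to products, forms and subgroups.
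\end{proof}

\section{Equivalences and torsors}

In this section, we show that the converse of Proposition \ref{prop:adjoint} holds, as far as the weights are concerned.

An equivalence between categories of (equivariant) coherent sheaves extends to their ind-completions, which are the categories of quasi-coherent sheaves. It then extends to objects with an action of $\bar k$, and restricts to the noetherian ones among them. The same holds for finite group actions. So all the equivalences considered in this paper survive base change to $\bar k$. In this section $k$ is algebraically closed.

\begin{prop}\label{prop:recon}
Let a finite group scheme $G$ act on a curve $C$, and assume that $\cohe{G}C\simeq\coh\X$. Then $[C/G]$ is a weighted projective line with the same weights as $\X$.
\end{prop}

\begin{proof}
Set $\Y=[C/G]$ and $Y=C/G$. Let $y\in C(k)$ have stabilizer $P$. A representation $V$ of $P$ defines an equivariant sheaf $\widetilde V$ on the orbit $G/P$.

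We first show that $P$ is linearly reductive. Choose a $G$-stable affine open neighbourhood $U$ of $y$. The category $\cohe{G}U$ is a Serre quotient of a hereditary category, and so it is hereditary. It consists of the finitely generated modules over the smash product of $\OO(U)$ with the group algebra $kG$, and $\OO_U$ is induced from the trivial $kG$-module. By Shapiro's lemma,
$$H^2(P,V)=H^2(G,\Ind_P^GV)=\Ext^2(\OO_U,\widetilde V)=0$$
for all $V$. The algebra $kP$ is self-injective, so its trivial module is projective, as required.

By the local structure theorem for points with linearly reductive stabilizer \cite{AOV,AHR}, the completion of $\Y$ at $y$ is $[\Spec B/P]$, where $(B,\mathfrak n)$ is a complete local noetherian algebra with residue field $k$. Put $T=\mathfrak n/\mathfrak n^2$. For irreducible $V$ and $W$ we have
$$\Ext^1(\widetilde V,\widetilde W)=\Hom_P(T\otimes V,W).$$
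In a tube, the dimensions of the extension spaces from a fixed simple object to all simple objects add up to one. Thus $T\otimes V$ is irreducible for every irreducible $V$. Taking $V=k$ and then $V=T^*$ gives $\dim T=1$. A tube contains uniserial objects of any length, so $B$ is not artinian. Hence $B=k[[z]]$, where $P$ acts on $z$ by a character. It follows that $\Y$ and $Y$ are smooth of dimension one. They are connected, because the category is indecomposable.

Let $P_0$ be the kernel of this character. Modulo objects of finite length, the category is semisimple with a single simple object, which must be $\OO_\Y$. So every vector bundle on $\Y$ is generically trivial, and $P_0$ acts trivially on its pullback to $\Spec B$. Applied to the bundle defined by the regular representation of $G$, this gives $P_0=1$.

Therefore $P=\mu_n$ acts faithfully on $z$, and $\Y$ is a root stack over $Y$. The weight $n$ is the rank of the tube at $y$. Finally, $k(Y)$ is the endomorphism ring of the simple object in the quotient category, so $Y\simeq\PP^1$.
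\end{proof}

For finite groups we may start from an arbitrary action on the category.

\begin{prop}\label{prop:geom}
Let a finite group $G$ act on the category $\coh C$ for a curve $C$, and assume that $(\coh C)^G\simeq\coh\X$. Then $\coh\X\simeq\cohe{H}C'$ for a smooth curve $C'$ and a finite group $H$ of automorphisms of $C'$.
\end{prop}

\begin{proof}
Let $K\subseteq G$ be a subgroup. Induction from $K$ to $G$ and restriction are exact and adjoint on both sides, and every object is a summand of the restriction of its induction. Hence $(\coh C)^K$ is hereditary. For $K=1$ this shows that $C$ is smooth. The group $G$ permutes the components of $C$ transitively. Passing to one component and its stabilizer, we may assume that $C$ is connected.

By Gabriel's theorem \cite{Ga}, each $g\in G$ acts as $(\sigma_g)_*(-)\otimes\mathcal L_g$ for an automorphism $\sigma_g$ and a line bundle $\mathcal L_g$. Let now $K$ be the kernel of $g\mapsto\sigma_g$. Then $(\coh C)^K$ is the category of coherent modules over the $\OO_C$-algebra $\mathcal A=\bigoplus_{g\in K}\mathcal L_g$.

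A completed stalk $\Lambda$ of $\mathcal A$ is hereditary. It is a twisted group algebra over $O=k[[u]]$, so $\Lambda\simeq\Hom_O(\Lambda,O)$ as bimodules. For a simple module $V$ we obtain
$$\Ext^1_\Lambda(V,\Lambda)\simeq\Ext^1_O(V,O)\simeq\Hom_k(V,k).$$
Since $\Ext^1_\Lambda(V,-)$ is right exact, $V$ has no extensions with other simple modules, and $\dim\Ext^1_\Lambda(V,V)\leq1$. As $\Lambda$ is free over $O$, it is therefore a product of matrix algebras over rings $k[[z]]$. So $\mathcal A$ is an Azumaya algebra over a smooth curve $\widetilde C$ finite over $C$. By Tsen's theorem, $(\coh C)^K\simeq\coh\widetilde C$.

Let $C'$ be a component of $\widetilde C$, with stabilizer $H$ in $G/K$. Then $\coh\X\simeq(\coh C')^H$. The surjection $C'\to C$ is equivariant, so $H$ acts faithfully on $C'$. Write the action of $h$ on the category as $h_*(-)\otimes\mathcal M_h$. After choosing rational trivializations of the $\mathcal M_h$, the structure isomorphisms define a class in $H^2(H,k(C')^\times)$. This relative Brauer group vanishes by Tsen's theorem. So we may write $\mathcal M_h=\OO(D_h)$ in such a way that the structure isomorphisms are given by multiplication. Then $h\mapsto D_h$ is a $1$-cocycle in the divisor group. That group is a permutation module, so the cocycle is a coboundary. Hence tensoring with a line bundle carries the given action to the action by automorphisms.
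\end{proof}

\section{Torsors from Picard schemes}

In this section, $k$ is separably closed. We reduce the construction of uniformizations to that of \'etale covers.

\begin{defn}
A sequence of positive integers is \emph{balanced} if each entry divides the least common multiple of the others. It is \emph{bad} if, after deleting its entries $1$, it consists of one entry or of two different entries. Otherwise it is \emph{good}. The sequence $\p$ is \emph{$\ell$-good} if $\p^{(r)}$ is good for all $r\geq0$.
\end{defn}

The following is a variant of Raynaud's description of commutative torsors \cite{Ray}; compare \cite{BB2}.

\begin{lem}\label{lem:pic}
Let $\Y$ be a weighted projective curve with balanced weights, and let $n$ be their least common multiple. Then $\Y$ has a uniformization by a commutative group scheme $\Delta$ killed by $n$. If $k$ is algebraically closed or $n$ is prime to $\ell$, we may take $\Delta$ diagonalizable.
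\end{lem}

\begin{proof}
Let $A$ be the $n$-torsion of the Picard functor of $\Y$. By (W1), it is a finite group scheme. If $k$ is algebraically closed, we replace it by its constant subgroup $A(k)$. If $n$ is prime to $\ell$, it is already constant. Let $\Delta$ be the Cartier dual of $A$.

Rigidifying line bundles at a $k$-point of $\Y$, we obtain a homomorphism from $A$ to the Picard stack $\underline{\Hom}(\Y,B\mathbb G_m)$. This is the same as a morphism
$$\Y\longrightarrow\underline{\Hom}(A,B\mathbb G_m)=B\Delta.$$
The equality holds because the sheaf $\underline{\Ext}^1(A,\mathbb G_m)$ vanishes \cite[VIII, 3.3.1]{SGA7}. The induced homomorphism $\mu_{w(y)}\to\Delta$ is dual to the local character $A\to\Z/w(y)\Z$. It suffices to show that the latter is surjective on $\bar k$-points.

Let $q$ be the exact power of a prime dividing $w(y)$. There is a point $y'\neq y$ with $q\mid w(y')$. The Jacobian of $Y$ is divisible over $\bar k$, so $y-y'=q\xi$ for some $\xi\in\Pic^0(Y_{\bar k})$. The class
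$$\frac{w(y)}{q}\,\vec y-\frac{w(y')}{q}\,\vec y\,'-\xi$$
is killed by $q$, and its local character at $y$ has order $q$. This proves the surjectivity.
\end{proof}

\begin{prop}\label{prop:wreath}
Let $\Y\to\Y_0$ be a Galois \'etale cover of weighted projective curves with group $H$. If $\Y$ has balanced weights, then $\Y_0$ has a uniformization by the wreath product $\Delta\wr H$, with $\Delta$ as in Lemma \ref{lem:pic}.
\end{prop}

\begin{proof}
Let $Z\to\Y$ be a uniformization by $\Delta$. Locally on $\Y_0$ for the flat topology, the tower $Z\to\Y$ is isomorphic to the constant tower $\Delta\times H\to H$. The isomorphisms between the two towers, compatible with the $H$-action below and the $\Delta$-action above, form a torsor over $\Y_0$ under $\Delta\wr H$. Its total space is the fibre product over $\Y$ of the torsors $h^*Z$ for $h\in H$. This is finite over $Z$, and hence a scheme.
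\end{proof}

A connected Galois \'etale cover of $\X$ with \emph{non-cyclic} group always has balanced weights. Indeed, the inertia groups are proper subgroups, so by (W3) each weight occurs at least twice.

\section{Non-cyclic covers and Suzuki groups}

In this section, $k$ is separably closed, and a \emph{cover} of $\X$ means a connected Galois \'etale cover.

For odd $n\geq3$ and $q=2^n$, the Suzuki group $\Sz(q)$ has order $q^2(q^2+1)(q-1)$. We call a prime $s$ a \emph{Suzuki prime} if it divides one of these orders. Equivalently, $s=2$, or the multiplicative order of $2$ modulo $s$ is odd or congruent to $4$ modulo $8$. The Suzuki primes below $50$ are $2,5,7,13,23,29,31,37,41,47$. The remaining primes in this range are $3,11,17,19,43$.

\begin{lem}\label{lem:sz}
Let $a,b,c$ be distinct Suzuki primes. Then some Suzuki group contains elements of orders $a,b,c$ with product $1$.
\end{lem}

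\begin{proof}
We may assume that $b$ and $c$ are odd. For odd $m$, the order of $\Sz(q)$ divides that of $\Sz(q^m)$. So there are arbitrarily large $q$ such that $\Sz(q)$ contains elements $x,y,z$ of orders $a,b,c$.

We use the following facts from Suzuki's character table \cite{Suz}. There are $q+2$ nontrivial irreducible characters. Two have degree $(q-1)\sqrt{q/2}$, and the others have degree at least $(q-1)(q-\sqrt{2q}+1)$. All their values at nontrivial elements of odd order have absolute value at most $4$. The centralizer of any nontrivial element has order at most $q^2$.

The degrees give $\sum_{\chi\neq1}\chi(1)^{-2}=O(q^{-3})$. By the Cauchy--Schwarz inequality and column orthogonality,
$$\sum_{\chi\neq1}\frac{|\chi(x)\chi(y)\chi(z)|}{\chi(1)}
\leq16\Bigl(\sum_\chi|\chi(x)|^2\Bigr)^{1/2}\Bigl(\sum_{\chi\neq1}\chi(1)^{-2}\Bigr)^{1/2}=O(q^{-1/2}).$$
Thus $\sum_\chi\chi(x)\chi(y)\chi(z)/\chi(1)\neq0$ for large $q$. By Frobenius' formula, suitable conjugates of $x,y,z$ have product $1$.
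\end{proof}

\begin{defn}\label{defn:exc}
The sequence $\p$ is \emph{$\ell$-exceptional} if the entries of $\p'$ are pairwise coprime, at least three of them exceed $1$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\ell=2$;
\item[(b)] $\ell=3$, and at most two entries of $\p'$ are divisible by a Suzuki prime.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:cover}
Assume that at least three entries of $\p'$ exceed $1$. Then the following statements hold.
\begin{enumerate}
\item If $\p$ is not $\ell$-exceptional, then $\X$ has a non-cyclic cover of degree prime to $\ell$.
\item If $\p$ is $\ell$-exceptional, then $\X$ has a non-cyclic cover, but every nontrivial cover has degree divisible by $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
We use twice that a group is perfect if it is generated by elements of pairwise coprime orders with product $1$.

(1) By (W3), it suffices to find prime divisors $a,b,c$ of three entries of $\p'$, and a non-cyclic group of order prime to $\ell$ generated by elements of orders $a,b,c$ with product $1$.

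Suppose that the entries are not pairwise coprime, so that we may take $a=b$. If $c=a$, we use $(\Z/a\Z)^2$. Otherwise, let $F$ be a finite field of characteristic $c$ containing a primitive $a$-th root of unity $\zeta$. The maps $x\mapsto\zeta x$ and $x\mapsto\zeta^{-1}x+1$ of $F$ have order $a$, and their product has order $c$. They generate a non-abelian group of order dividing $a|F|$.

Suppose that the entries are pairwise coprime. Any three elements as above generate a nontrivial perfect group. If $\ell=3$, we choose Suzuki primes $a,b,c$ and apply Lemma \ref{lem:sz}; the Suzuki groups have order prime to $3$.

If $\ell=0$ or $\ell\geq5$, we use a classical construction in ${\rm PSL}_2$. By Dirichlet's theorem there is a prime $q\equiv1\pmod{2abc}$, with $q\equiv2\pmod\ell$ if $\ell>0$. Then $|{\rm PSL}_2(q)|=q(q^2-1)/2$ is prime to $\ell$. Take $\alpha,\beta,\gamma\in\mathbb F_q^\times$ of orders $2a,2b,2c$, and choose $u$ such that the product of
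$$\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}\beta&0\\u&\beta^{-1}\end{pmatrix}$$
has trace $\gamma+\gamma^{-1}$. The two matrices and their product have orders $a,b,c$ in ${\rm PSL}_2(q)$.

(2) Suppose that a nontrivial cover has a group $H$ of order prime to $\ell$, with generators $g_i$ as in (W3). Then $H$ is perfect. For $\ell=2$ this contradicts the odd order theorem \cite{FT}. For $\ell=3$, a simple quotient of $H$ is non-abelian of order prime to $3$, and so it is a Suzuki group by the theorem of Thompson and Glauberman \cite{Gl}. This quotient is not cyclic, so at least three of the $g_i$ have nontrivial images in it. The corresponding $p_i'$ are divisible by Suzuki primes, a contradiction.

A cyclic cover has degree prime to $\ell$, because its group is generated by inertia. So it remains to construct one nontrivial cover. We use hypergeometric sheaves; compare \cite{Dar}. Let $a,b,c$ be prime divisors of three entries of $\p'$, placed at $0,\infty,1$. Choose a finite field of characteristic $\ell$ with multiplicative characters $\alpha,\beta,\gamma$ of orders $a,b,c$ and a character $\nu$ such that $\nu^2=\alpha\beta^{-1}\gamma$. The lists $(1,\alpha)$ and $(\nu,\nu\beta)$ are disjoint. Indeed, a common member would give a relation $\alpha^{\pm1}\beta^{\pm1}\gamma=1$, which is impossible as $a,b,c$ are distinct primes.

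By \cite[Theorem 8.4.2]{Katz}, these lists define a tame lisse $s$-adic sheaf of rank two on $\PP^1\setminus\{0,1,\infty\}$, for any prime $s\neq\ell$. Its local monodromy is $1\oplus\alpha$ at $0$ and $\nu\oplus\nu\beta$ at $\infty$. At $1$ it is a pseudoreflection with determinant $\nu^2\beta\alpha^{-1}=\gamma$. So the inertia groups have orders $a,b,c$ in the projective geometric monodromy group. That group is profinite, and hence has a finite quotient into which the three inertia groups inject. This gives a cover of $\PP^1$ over $\overline{\mathbb F}_\ell\subseteq k$ with ramification indices $a,b,c$, and thus a nontrivial cover of $\X$.
\end{proof}

\section{Weighted projective lines of arbitrary type}

In this section, we prove the main result, specialize it to the tubular types, and study the curves that occur.

\subsection{}
The field $k$ is arbitrary again. Parts (1) and (2) below give the exact ranges of the two equivalences in (\ref{equ:old}).

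\begin{thm}\label{thm:main}
Let $\X$ be a weighted projective line with weight sequence $\p$ over a field $k$ of characteristic $\ell\geq0$. Then the following statements hold.
\begin{enumerate}
\item There are a curve $C$ and a finite group $A$ acting on $\coh\X$ with $(\coh\X)^A\simeq\coh C$ if and only if $\p$ is balanced. In this case one may take the degree-shift action of the torsion subgroup $A$ of $L$, and then also $\coh\X\simeq\cohe{D(A)}C$.
\item There are a curve $C$ and a finite group $G$ acting on $\coh C$ with $\coh\X\simeq(\coh C)^G$ if and only if $\p$ is good and all weights are prime to $\ell$. In this case one may take $C$ smooth and $G$ acting by automorphisms of $C$.
\item There is a finite group scheme $G$ acting on a curve $C$ with $\coh\X\simeq\cohe{G}C$ if and only if $\p$ is $\ell$-good. In this case $\X$ has a uniformization with $C$ geometrically connected, and both equivalences {\rm (\ref{equ:two})} hold.
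\item Assume that $k$ is perfect or that all weights are prime to $\ell$. Then $G$ in {\rm (3)} can be chosen linearly reductive if and only if $\p$ is $\ell$-good and not $\ell$-exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
For the ``only if'' parts we may assume that $k$ is algebraically closed, as explained in Section 3.

\smallskip
\emph{Proof of {\rm (1)}.} Let $L_0$ be the torsion subgroup of $L$, which consists of the elements of degree zero. We have $\pi_i(L_0)=\Z/p_i\Z$ if and only if $1/p_i\in\Z+\sum_{j\neq i}\frac1{p_j}\Z$. So $\p$ is balanced if and only if $C_{L_0}$ is a uniformization, and the ``if'' part follows from Proposition \ref{prop:adjoint}.

Conversely, assume that $(\coh\X)^A\simeq\coh C$. Each $g\in A$ preserves line bundles and the ranks of tubes, and hence the degrees of sheaves of finite length. Any two line bundles have a common line subbundle up to isomorphism, so $\deg g\mathcal L-\deg\mathcal L$ is independent of the line bundle $\mathcal L$. It is zero, since $g$ has finite order. Thus $g\OO\simeq\OO(\vec x_g)$ with $\vec x_g\in L_0$.

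Let $\mathcal S$ be the simple quotient of $\OO$ at $\lambda_i$, and put $\mathcal S'=\mathcal S(-\vec x_i)$. Then $\Ext^1(\mathcal S,\mathcal S')\neq0$. By adjunction, the induced equivariant objects satisfy
$$\Ext^1(\Ind\mathcal S,\Ind\mathcal S')=\bigoplus_{g\in A}\Ext^1(\mathcal S,g\mathcal S')\neq0.$$
On $C$, two sheaves of finite length with a nontrivial extension have a common composition factor. Forgetting the equivariant structure, we see that $\mathcal S'\simeq g\mathcal S$ for some $g$. Then $\Hom(\OO(\vec x_g),\mathcal S')\neq0$, which means that $\pi_i(\vec x_g)=-1$. Hence $\pi_i(L_0)=\Z/p_i\Z$ for all $i$.

\smallskip
\emph{Necessity in {\rm (3)}.} By Proposition \ref{prop:recon}, we may assume that $\X=[C/G]$. Fix $r\geq0$, and let $G_r$ be the kernel of the $r$-th Frobenius morphism of $G$; for $\ell=0$ put $G_r=1$. A faithful representation of $G/G_r$ defines a vector bundle $\mathcal V$ on $\X$, whose pullback to $C$ is trivial.

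The kernel of the action of $\mu_{p_i}$ on the fibre of $\mathcal V$ is $\mu_{p_i}\cap G_r=\mu_{d_i}$, where $p_i/d_i$ is the $i$-th entry of $\p^{(r)}$. On the chart $k[[z]]$ at $\lambda_i$, the bundle has a basis of semi-invariants whose weights are divisible by $d_i$, so it is extended from $k[[z^{d_i}]]$. Therefore $\mathcal V$ is the pullback of a bundle $\mathcal V'$ on the weighted projective line with weights $\p^{(r)}$, and all stabilizers act faithfully on the fibres of $\mathcal V'$.

Suppose that $\p^{(r)}$ is $(a,b)$ up to entries $1$, where $a,b\geq1$. By (W2), $\mathcal V'$ is a direct sum of line bundles. Each of them becomes a summand of a trivial bundle on $C$, and so has degree zero. A line bundle of degree zero is a multiple of $(a/d)\vec x_1-(b/d)\vec x_2$, where $d=\gcd(a,b)$. Its local characters are killed by $d$. Faithfulness now forces $a=d=b$. Hence $\p^{(r)}$ is good.

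\smallskip
\emph{Sufficiency in {\rm (3)} and {\rm (4)}.} By Lemma \ref{lem:descent}, we may assume that $k$ is separably closed. We find a cover $\Y\to\X$ with group $H$ and balanced weights. Let $t'$ be the number of entries of $\p'$ exceeding $1$. Since $\p'$ is good, $t'\neq1$.

If $t'\geq3$, we take a non-cyclic cover from Proposition \ref{prop:cover}.

If $t'=0$, we take $\Y=\X$. All weights are powers of $\ell$. If the largest one $\ell^v$ occurred only once, then $\p^{(v-1)}$ would be $(\ell)$ up to entries $1$, which is bad. So $\p$ is balanced.

If $t'=2$, we may assume that $p_1'=p_2'=n\geq2$. We take the cyclic cover of degree $n$ branched at $\lambda_1$ and $\lambda_2$. Its weights are $\ell^{v_1}$, $\ell^{v_2}$, and $n$ copies of $\ell^{v_i}$ for each $i\geq3$. If they were not balanced, then one of $v_1,v_2$, say $v_1$, would exceed all the other $v_i$. Then $\p^{(v_1-1)}$ would be $(n\ell,n)$ up to entries $1$, which is bad.

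In all cases, Proposition \ref{prop:wreath} gives a uniformization by $\Delta\wr H$. If $\p$ is not $\ell$-exceptional, $|H|$ is prime to $\ell$. Under the assumption of (4), $\Delta$ is diagonalizable, and so $\Delta\wr H$ is linearly reductive.

\smallskip
\emph{Necessity in {\rm (4)}.} Again we may assume that $\X=[C/G]$. The induced $G/G^0$-torsor is \'etale with ramification indices $p_i'$, and its degree is prime to $\ell$ by Nagata's theorem. If $\p$ were $\ell$-exceptional, a connected component of this torsor would contradict Proposition \ref{prop:cover}(2).

\smallskip
\emph{Proof of {\rm (2)}.} If $\p$ is good and the weights are prime to $\ell$, the group scheme $\Delta\wr H$ above is \'etale. By Lemma \ref{lem:descent}, there is a finite \'etale morphism from a curve to $\X$ over $k$. Its Galois closure is a uniformization by a finite group, with a smooth curve. Conversely, by Propositions \ref{prop:geom} and \ref{prop:recon}, each $\mu_{p_i}$ embeds in a finite group. So $p_i$ is prime to $\ell$, and $\p$ is good by (3).
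\end{proof}

\begin{exm}
(1) The sequence $(2,3,7)$ is $\ell$-good if and only if $\ell\notin\{2,3,7\}$. The sequence $(4,2,\dots,2)$ is not $2$-good, however many weights it has.

(2) Let $k$ be algebraically closed. For $\ell=2$, the line of type $(3,5,7)$ is the quotient of a smooth curve by a finite group, but the group necessarily has even order. For $\ell=3$, a group of order prime to $3$ exists for $(2,5,7)$, but not for $(2,5,11)$.
\end{exm}

\begin{cor}\label{cor:tubular}
Let $\X$ be of tubular type over an arbitrary field $k$, and let $p$ and $\mathbb E$ be as in {\rm (\ref{equ:old})}. Then $\coh\X\simeq\cohe{\mu_p}\mathbb E$. An equivalence $\coh\X\simeq\cohe{G}C$, with a finite group $G$ acting on a geometrically connected curve $C$, exists if and only if $k$ is a splitting field of $C_p$.
\end{cor}

\begin{proof}
Since $\pi_i(\vec\omega)=-1$, the curve $C_{\Z\vec\omega}$ is a uniformization by $D(\Z\vec\omega)=\mu_p$. By Proposition \ref{prop:adjoint} and the first equivalence in (\ref{equ:old}), its category of coherent sheaves is $\coh\mathbb E$. So it is isomorphic to $\mathbb E$ by Gabriel's theorem. This proves the first statement. Over a splitting field we have $\mu_p\simeq C_p$.

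Conversely, let $G$ and $C$ be given. By Proposition \ref{prop:recon}, $C_{\bar k}$ is an \'etale cover of a line of the same tubular type. So $C$ is smooth of genus one. The group $G$ acts on the one-dimensional space $H^0(C,\Omega_C)$ by a character with values in $k^\times$. Since $p$ is one of the weights, some stabilizer is cyclic of order $p$ and acts faithfully on the cotangent line at its fixed point. A nonzero differential does not vanish there. Hence $k^\times$ contains an element of order $p$.
\end{proof}

\subsection{}
If $\p$ is good and all weights are prime to $\ell$, the curve can be chosen smooth. We now treat the remaining case.

\begin{thm}\label{thm:curve}
Let $k$ be algebraically closed of characteristic $\ell>0$. Assume that $v=\max_iv_i\geq1$, and let $m$ be the number of indices with $v_i=v$. Consider equivalences $\coh\X\simeq\cohe{G}C$ with a finite group scheme $G$.
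\begin{enumerate}
\item There is one with $C$ integral if and only if $\p'$ is good and one of the following holds:
\begin{enumerate}
\item[(i)] $m\geq2$, and $m$ is even if $\ell=2$;
\item[(ii)] two of the weights are prime to $\ell$ and have a common prime factor dividing $\ell-1$.
\end{enumerate}
\item There is one with $C$ smooth if and only if $\p=(n,n)$, or $\p=(n,2,2)$ up to order and $\ell\neq2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $C$ be integral. We may assume that $\X=[C/G]$, and $\p'$ is good by Theorem \ref{thm:main}(3). Put $H=G/G^0$, and let $K$ be the function field of the $H$-cover $[C/G^0]$ of $\X$.

The extension $k(C)/K$ is a $G^0$-torsor, so $\Omega_{k(C)/K}$ has dimension $\dim{\rm Lie}\,G$. It is a quotient of $\Omega_{k(C)/k}$, which has dimension one. As $G$ contains $\mu_\ell$, the first Frobenius kernel is $G_1=\mu_\ell$. Each $G_{r+1}/G_r$ embeds in a Frobenius twist of $G_1$, so $G^0$ is linearly reductive. By Nagata's theorem, $G^0=\mu_{\ell^N}$ for some $N$.

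Thus $G=\mu_{\ell^N}\rtimes H$, where $H$ acts by a character $\chi\colon H\to(\Z/\ell^N\Z)^\times$. The group $H$ is generated by inertia groups of order prime to $\ell$. Hence the image of $\chi$ embeds in $\mathbb F_\ell^\times$.

If $\chi$ is trivial, the projection $G\to\mu_{\ell^N}$ defines a torsion line bundle whose local character at $\lambda_i$ has order $\ell^{v_i}$. Its degree is zero, so
\begin{equation}\label{equ:res}
\sum_{v_i>0}\frac{a_i}{\ell^{v_i}}\in\Z\quad\mbox{for some integers $a_i$ prime to $\ell$.}
\end{equation}
This condition is equivalent to (i). Indeed, it requires the $m$ numbers $a_i$ with $v_i=v$ to have sum zero modulo $\ell$. Conversely, once this holds, we can change one of them by a multiple of $\ell$ to achieve (\ref{equ:res}).

If $\chi$ is nontrivial, some power of it has prime order $s\mid\ell-1$. The resulting cyclic cover of $\PP^1$ is ramified at two points at least, and their weights are divisible by $s$. If $\ell\mid p_i$, the commutative stabilizer $\mu_{p_i}$ contains $G_1$ and so centralizes it. Then $\chi$ is unramified at $\lambda_i$. This proves (ii).

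For the converse, we first construct a cyclic cover $\Y\to\X$ with group $\Gamma$ and a line bundle $\xi$ on $\Y$. The bundle will be killed by $\ell^v$, and its local characters over $\lambda_i$ will have order $\ell^{v_i}$.

In case (i), take $\Y=\X$, and let $\xi$ be the line bundle of degree zero with local characters $a_ip_i'$ from (\ref{equ:res}), and with local character zero where $v_i=0$.

In case (ii), let $s$ be the common prime factor, and let $\Y$ be the cover of degree $s$ branched at the two points. It is a weighted projective line. Choose an injective character $\chi\colon\Gamma\to(\Z/\ell^v\Z)^\times$; then $\sum_h\chi(h)=0$. For each $i$ with $v_i>0$, choose a point $y_i$ over $\lambda_i$ and prescribe the local character $\chi(h)p_i'$ at $hy_i$. Prescribe zero at all other points. The corresponding fractional degrees add up to an integer, so there is a unique line bundle $\xi$ of degree zero with these local characters. By uniqueness, $h^*\xi=\chi(h)\xi$.

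The bundle $\xi$ defines a $\mu_{\ell^v}$-torsor $Z\to\Y$. Its class in $H^1(\Y,\mu_{\ell^v})=\Pic(\Y)[\ell^v]$ is an eigenvector for $\Gamma$. Since $|\Gamma|$ is prime to $\ell$, the Hochschild--Serre spectral sequence shows that it descends to a torsor on $\X$ under the corresponding twisted form of $\mu_{\ell^v}$. In other words, $Z\to\X$ is a torsor under $\mu_{\ell^v}\rtimes\Gamma$.

Generically, $Z$ is obtained by adjoining an $\ell^v$-th root of a function whose order at the points with $v_i=v$ is prime to $\ell$. This function is not an $\ell$-th power, so $Z$ is generically reduced. Being finite and flat over $\Y$, it is reduced.

Since $\p'$ is good, Theorem \ref{thm:main}(2) provides a Galois \'etale cover $W\to\X$ with ramification indices $p_i'$. The torsor $Z\times_\X W$ is injective on all stabilizers, so it is a uniformization. It is reduced, being \'etale over $Z$, and it is homeomorphic to the smooth stack $\Y\times_\X W$. Any of its connected components is the required integral curve.

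(2) Let $C$ be smooth. We may assume that it is connected and that $\X=[C/G]$. The action is generically free, so a stabilizer containing $\mu_\ell$ yields a nonzero vector field on $C$ with a zero. Hence $C=\PP^1$.

By the proof of (1), $G^0=\mu_{\ell^N}$ with $N\geq1$. After conjugation it lies in the diagonal torus of ${\rm PGL}_2$, and $G$ preserves its set of fixed points $\{0,\infty\}$. So, after rescaling, $G$ is either $\mu_n$ or the group generated by $\mu_n$ and $z\mapsto1/z$. In the second case the involution fixes $1$, and so embeds in some $\mu_w$. This forces $\ell\neq2$. The quotients of $\PP^1$ by these groups have weights $(n,n)$ and $(n,2,2)$ respectively, which also proves the converse.
\end{proof}

\begin{rem}
(1) For a tubular type with a weight divisible by $\ell$, condition (i) holds, in agreement with the integrality of the cubics in \cite{CCZ}. By Theorem \ref{thm:curve}(2), no smooth curve can replace the cubic in this case. For the type $(2,2,2)$ in characteristic $2$, a uniformization exists, but none has an integral curve.

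(2) There is no obstruction in positive genus. Let $\Y$ be a weighted projective curve over an algebraically closed field, with $Y$ of positive genus. A connected cyclic \'etale cover of $Y$ of prime degree different from $\ell$ repeats every weight. By Proposition \ref{prop:wreath}, $\Y$ has a uniformization by a linearly reductive group scheme.

(3) Perfectness is used in Theorem \ref{thm:main}(4) only to make the group $\Delta$ of Lemma \ref{lem:pic} diagonalizable. The condition in (4) is necessary over every field. We do not decide whether it is sufficient when $k$ is imperfect and some weight is divisible by $\ell$.
\end{rem}

\end{document}
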